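\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{up}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\exc}{\mathrm{ex}}
\newcommand{\FIX}{\textup{\textsc{Fix}}}
\newcommand{\FREE}{\textup{\textsc{Free}}}
\newcommand{\SFIX}{\textup{\textsc{Strict-Fix}}}
\newcommand{\SFREE}{\textup{\textsc{Strict-Free}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Exact edge cover by temporal walks:\\ almost-linear time and a dichotomy for strict walks}
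\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In exact edge cover, the $m$ edges of an undirected temporal graph on $n$ vertices must be split into time-respecting walks whose start counts, and possibly end counts, are given. Quach and Tran solved the non-strict problem with $O(n+nm^2)$ operations. We solve it with at most $\floor{\log_2n}+1$ maximum flows in networks of size $O(m)$, and hence in deterministic time $O(n)+m^{1+o(1)}$. The algorithm borrows spare walks and halves their number with each flow. It returns the walks or a violated inequality from an explicit Hall-type system, which therefore characterizes feasibility. We also show that no fixed network gadget expresses the constraint of a snapshot component. For strict walks, we determine the complexity for every sequence of degree bounds on the snapshots. In particular, the problem with prescribed ends is NP-complete with three time labels and snapshot degree two. Both numbers are optimal unless $\mathrm P=\mathrm{NP}$, and the degree bound answers a question of Quach and Tran.
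\end{abstract}

\noindent\textbf{Keywords:} Temporal graph, Exact edge cover, Temporal walk, Maximum flow, Flow rounding, NP-completeness

\section{Introduction}\label{sec:intro}

The edges of a temporal graph can be used only at specified times. If each edge is a connection that one vehicle has to serve, then a schedule for the fleet is a partition of the edges into time-respecting walks. We study undirected edges, so the schedule also has to choose a direction for each connection.

The number of walks that start at each vertex is part of the input. In \FIX{} the number that end at each vertex is given too, and in \FREE{} it is unrestricted. Time labels may repeat along a non-strict walk, but must increase along a strict one.

The problem is due to Deligkas et al.~\cite{deligkas}, who proposed a static reduction for non-strict walks. Quach and Tran~\cite{qt} observed that this reduction can leave an Eulerian component of a snapshot with no walk to traverse it. They showed that the admissible states of such a component form an M-convex set, and obtained an algorithm with $O(n+nm^2)$ operations. It repairs up to $m/2$ components one at a time, so its bound stays at least quadratic whichever flow routine it starts from. For strict walks they proved NP-completeness with six labels for prescribed ends and two for free ends. They asked whether the problem with prescribed ends is still hard when all snapshots have maximum degree two.

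Our method makes many repairs at once. We keep a solution that uses some spare walks. A maximum flow solves a relaxation without spare walks, in which certain components may move one pair of walks to a designated vertex for free. The designated vertices are chosen so that the current solution can undo these moves. The average of the two solutions then uses half as many spare walks, and a linear-time rounding turns it back into an orientation. The proof does not use discrete convexity.

\paragraph{Contributions.}
\begin{enumerate}
\item \emph{Almost-linear algorithm.} \FIX{} and \FREE{} reduce deterministically to at most $\floor{\log_2n}+1$ maximum flows of linear size. They are therefore solvable in time $O(n)+m^{1+o(1)}$ (Theorem~\ref{thm:time}), which is optimal up to the factor $m^{o(1)}$. Bipartite perfect matching is a special case of \FIX{} (Proposition~\ref{prop:matching}), and a component cannot in general be replaced by a fixed flow gadget (Proposition~\ref{prop:gadget}).
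\item \emph{Hall-type characterization.} Feasibility is equivalent to a system of counting inequalities, one for each choice of a time threshold at every vertex (Corollary~\ref{cor:hall}). A violated inequality can be checked from the instance alone.
\item \emph{Strict-walk dichotomy.} Bound the maximum degree of each snapshot separately. The strict problem is solved by one maximum flow if the bounds force all snapshots to be matchings, except the first and, for prescribed ends, the last. Otherwise it is NP-complete (Theorem~\ref{thm:strict}).
\end{enumerate}

\section{Problem formulation and related work}\label{sec:prelim}

\subsection{Problem formulation}

We follow the conventions of~\cite{qt}, with $\N=\{0,1,\dots\}$. A temporal graph $G=(V,\cE,\tau)$ is a loopless undirected multigraph with $n$ vertices, $m$ edges and labels $\tau:\cE\to\N$. The edges with label $t$ form the \emph{snapshot} $E_t$. A \emph{component} is a connected component of a snapshot with at least one edge. The total number of edges at $v$ is $\deg(v)$. A walk is \emph{non-strict} if its labels are non-decreasing and \emph{strict} if they are increasing. A walk may be empty.

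\begin{definition}
Let $a\in\N^V$ and $k=\sum_va_v$.
\begin{itemize}
\item \FREE{} asks for $k$ non-strict walks, $a_v$ of them starting at $v$ for each $v$, that together use each edge exactly once.
\item \FIX{} has a further input $z\in\N^V$ and also requires that $z_v$ of the walks end at $v$ for each $v$.
\end{itemize}
\SFREE{} and \SFIX{} ask the same for strict walks.
\end{definition}

Input numbers fit in machine words. Empty walks are reported by their number at each vertex. Every feasible instance of \FIX{} or \SFIX{} passes the \emph{counting checks}
\begin{equation}\label{eq:checks}
\sum_vz_v=k,\qquad z_v\equiv a_v+\deg(v)\pmod 2,\qquad |z_v-a_v|\le\deg(v)\qquad(v\in V).
\end{equation}

\subsection{Related work}

\paragraph{Exact edge cover in temporal graphs.}
The closest work is~\cite{qt}. We take from it the notion of an even component, the description of solutions by orientations (Theorem~\ref{thm:char} and Lemma~\ref{lem:strict} below), and the representation of vertices by timelines. The reachability argument in Lemma~\ref{lem:average} is adapted from its proof of M-convexity, and Lemma~\ref{lem:free} reuses its variable gadget. The strict problem was known to be polynomial when every snapshot is a matching~\cite{deligkas,qt}. D\"oring, Mohrin and Skretas~\cite{doering} use flows for a related covering problem with directed edges and strict walks.

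\paragraph{Flows and submodular functions.}
Maximum flow with $M$ arcs and polynomially bounded integer capacities can be solved in time $M^{1+o(1)}$~\cite{chen}, also deterministically~\cite{brand}. The idea of approximating submodular constraints by a network that depends on the current point, and iterating, appears in Axiotis et al.~\cite{axiotis}. Their overhead is polynomial in the size of the largest term, which here would be a component with up to $n$ vertices. Our networks have linear size and lose only a factor two. Rounding a flow along cycles is standard, see~\cite{kang}. Our rounding must in addition preserve a lower bound on the total flow through each even component. It is known that some submodular functions are not expressible by networks~\cite{zivny}. Proposition~\ref{prop:gadget} is modelled on the classical fact that the cycle matroid of $K_4$ is not a gammoid~\cite{oxley}.

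\section{Orientations, thresholds and circulations}\label{sec:char}

\subsection{Orientations and walk counters}

A solution directs each edge in the sense in which it is traversed. Given any orientation, let $\inn_t(v)$ and $\out_t(v)$ be the in-degree and out-degree of $v$ in $E_t$. The \emph{counter} of $v$ before time $t$ is
\[
c_t(v)=a_v+\sum_{s<t}\bigl(\inn_s(v)-\out_s(v)\bigr),\qquad t\in\N\cup\{-\infty,+\infty\}.
\]
Its parity $p_t(v)\in\{0,1\}$ is the same for all orientations. A component $K$ of $E_t$ is \emph{even} if each $v\in K$ has even degree in $E_t$ and $p_t(v)=0$. Such a component is connected and Eulerian, so each of its non-trivial cuts has at least two edges.

\begin{theorem}[{\cite[Theorem~1 and Lemma~2]{qt}}]\label{thm:char}
An orientation comes from a solution of \FREE{} if and only if all counters are non-negative and $\sum_{v\in K}c_t(v)\ge2$ for every $t$ and every even component $K$ of $E_t$. For \FIX{} one also needs $c_{+\infty}=z$. Once the edges are sorted by label, the walks can be built from such an orientation in $O(n+m)$ time.
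\end{theorem}

In~\cite{qt} the sum is required to be positive. This is equivalent, since the sum is even.

\subsection{Threshold inequalities}

A \emph{threshold map} is a function $\theta:V\to\N\cup\{-\infty,+\infty\}$. Let $\cro(\theta)$ count the edges $e$ with one end $u$ and one end $v$ such that $\theta(u)\le\tau(e)<\theta(v)$. Let $\ev(\theta)$ count the even components on which $\theta$ is constant and equal to the time of the component. Put
\[
\lambda_\theta(v)=\begin{cases}
a_v&\text{if }\theta(v)=-\infty,\\
z_v&\text{if $\theta(v)=+\infty$ and the problem is \FIX{}},\\
p_{\theta(v)}(v)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:necessary}
In a feasible instance, every threshold map satisfies
\begin{equation}\label{eq:hall}
\sum_{v\in V}\lambda_\theta(v)+2\,\ev(\theta)\le k+\cro(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Take the orientation of a solution and let $S=\sum_vc_{\theta(v)}(v)$. An edge counted by $\cro(\theta)$ contributes $\pm1$ to $S$, and any other edge contributes $0$. Hence $S\le k+\cro(\theta)$. On the other hand, $c_{\theta(v)}(v)\ge\lambda_\theta(v)$ for all $v$. The components counted by $\ev(\theta)$ are vertex-disjoint, $\lambda_\theta$ vanishes on them, and each contributes at least $2$ to $S$ by Theorem~\ref{thm:char}.
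\end{proof}

A threshold map that violates~\eqref{eq:hall} is an \emph{obstruction}. It can be verified in $O(n+m)$ time after sorting the edges.

To keep capacities small, we \emph{reduce} the instance as follows, assuming~\eqref{eq:checks} in \FIX{}. Delete the isolated vertices. Whenever $a_v\ge\deg(v)+4$, subtract from $a_v$ the even number that leaves $\deg(v)+2$ or $\deg(v)+3$, and in \FIX{} subtract the same number from $z_v$. This preserves~\eqref{eq:checks}, the non-negativity of $z$, and the even components. Afterwards $n\le2m$ and $k=O(m)$.

\begin{lemma}\label{lem:reduce}
A solution or obstruction of the reduced instance yields, in linear time, a solution or obstruction, respectively, of the original instance.
\end{lemma}

\begin{proof}
A solution is completed by empty walks. Let $\theta$ be an obstruction of the reduced instance. Suppose that $a_v$ was lowered and that $\lambda_\theta(v)$ is given by the third case of its definition. Then $v$ accounts for at most $2$ on the left of~\eqref{eq:hall}, through an odd parity or through one even component. Resetting $\theta(v)$ to $-\infty$ raises the left side by at least $a_v-2\ge\deg(v)$ and the right side by at most $\deg(v)$. Do this for all such $v$, and give the deleted vertices threshold $-\infty$. Restoring $a$ and $z$ now adds the same amount to both sides.
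\end{proof}

\subsection{The timeline network}\label{sec:network}

Fix a reduced instance. Let $t_{v,1}<\dots<t_{v,q_v}$ be the labels of the edges at $v$. Put $p_{v,0}=a_v\bmod2$ and $p_{v,j}=p_{t_{v,j}+1}(v)$ for $j\ge1$. The \emph{timeline} of $v$ is the directed path
\[
[v,0]\to(v,1)\to[v,1]\to\dots\to(v,q_v)\to[v,q_v]
\]
of \emph{gap nodes} $[v,j]$ and \emph{occurrence nodes} $(v,j)$. The node $(v,j)$ stands for $v$ at time $t_{v,j}$, and we identify a component with its set of occurrence nodes. The network $N$ consists of the timelines and three nodes $r,r^-,r^+$, with the following arcs.
\begin{center}
\begin{tabular}{lll}
\toprule
Kind&Arc&Bounds $[\lo,\hi]$\\
\midrule
entry&$[v,j-1]\to(v,j)$&$[p_{v,j-1},\infty)$\\
exit&$(v,j)\to[v,j]$&$[p_{v,j},\infty)$\\
edge&one per edge of $G$, directed arbitrarily&$[-1,1]$\\
start&$r\to[v,0]$&$[a_v,a_v]$\\
end&$[v,q_v]\to r$&$[z_v,z_v]$ in \FIX{}, $[p_{v,q_v},\infty)$ in \FREE{}\\
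spare&$r^+\to[v,0]$, \ $[v,q_v]\to r^-$, \ $e_0:r^-\to r^+$&$[0,\infty)$\\
\bottomrule
\end{tabular}
\end{center}
The arc of an edge $e$ joins the occurrence nodes of its ends at time $\tau(e)$. The network has $O(m)$ nodes and arcs. The flow on $e_0$ is the number of spare walks.

A \emph{circulation} is an integer function $f$ on the arcs that respects the bounds and is conserved at every node. An arc $e$ is \emph{settled} if $f(e)\equiv\lo(e)\pmod2$, and $f$ is \emph{settled} if all arcs are. The lower bounds at each node have an even sum, and each finite upper bound has the parity of the lower bound on the same arc. This gives the following property of every circulation.
\begin{itemize}
\item[$(*)$] Each node meets an even number of unsettled arcs. Changing the flow on an unsettled arc by $\pm1$ settles it and respects its bounds.
\end{itemize}
To \emph{push} a unit along a path or closed trail is to add $1$ on its forward arcs and subtract $1$ on its backward arcs.

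The \emph{load} $f(K)$ of a component is the total flow on its entry arcs. For a circulation it equals the total flow on its exit arcs. We call $f$ \emph{live} if $f(K)\ge2$ for every even component $K$.

\begin{lemma}\label{lem:solution}
A settled live circulation $f$ with $f(e_0)=0$ yields a solution in $O(m)$ time.
\end{lemma}

\begin{proof}
All spare arcs carry $0$. Each edge arc carries $\pm1$, and the signs define an orientation. By conservation along the timeline of $v$, the entry and exit arcs of $(v,j)$ carry the counters of $v$ before and after $t_{v,j}$. The bounds and liveness are thus the conditions of Theorem~\ref{thm:char}.
\end{proof}

\section{The halving algorithm}\label{sec:algorithm}

Each round of the algorithm solves a relaxation, averages the result with the current circulation, and rounds the average. We treat these steps in order.

\subsection{Relaxations with pivots}

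Let $U$ be a set of occurrence nodes of even components, at most one from each. If $K$ has a node in $U$, we call that node its \emph{pivot} $u_K$. The network $N_U$ is obtained from $N$ by deleting $r^-$, $r^+$ and the spare arcs, and adding a \emph{hub} $h_K$ for each pivot. The hub has an arc with bounds $[0,\infty)$ from the tail of every entry arc of $K$, and an arc $h_K\to u_K$ with bounds $[2,2]$. Thus two of the walks waiting for $K$ are carried to its pivot without using an edge. Property~$(*)$ also holds in $N_U$.

\begin{lemma}\label{lem:relax}
For every $U$, one can find a settled circulation in $N_U$ or an obstruction, using $O(m)$ time and one maximum flow with $O(m)$ arcs and integer capacities $O(m)$.
\end{lemma}

\begin{proof}
By Hoffman's theorem~\cite{hoffman}, either $N_U$ has a circulation or some node set $R$ satisfies
\[
\exc(R):=\sum_{e\text{ leaves }R}\lo(e)-\sum_{e\text{ enters }R}\hi(e)>0.
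\]
The usual elimination of lower bounds finds one or the other by a maximum flow. Its value is at most $\sum_e|\lo(e)|=O(m)$, so infinite capacities can be replaced by this number plus one. If a circulation is found, split its unsettled arcs into closed trails and push a unit along each. By~$(*)$ the result is a settled circulation.

Suppose that $R$ is found. No arc of infinite capacity enters $R$. Hence $R$ meets each timeline in an initial segment, and if $h_K\in R$, then $R$ contains the tails of all entry arcs of $K$. We normalize $R$ in two steps.

First, we may assume $r\notin R$. In \FIX{}, removing $r$ leaves $\exc(R)$ unchanged because $\sum_vz_v=k$. In \FREE{}, $r\in R$ would put all timelines into $R$. Only arcs into hubs could then leave $R$, and $\exc(R)\le0$ would follow.

Second, suppose that $h_K\in R$ and that $R$ contains some but not all nodes of $K$. Add the remaining nodes of $K$ to $R$. The entry and exit arcs of $K$ have lower bound $0$ and do not enter $R$ before or after this change, so they contribute $0$. At least two edge arcs stop crossing the cut, which raises $\exc(R)$ by at least $2$. The contribution of $h_K\to u_K$ drops by at most $2$. Thus $\exc(R)$ stays positive. Do this for every such $K$.

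Now put $\theta(v)=-\infty$ if $R$ misses the timeline of $v$, and $\theta(v)=+\infty$ if $R$ contains all of it. Otherwise exactly one arc of the timeline leaves $R$. Put $\theta(v)=t_{v,j}$ if this is the entry arc of $(v,j)$, and $\theta(v)=t_{v,j}+1$ if it is the exit arc.

In each case the start, entry, exit and end arcs of $v$ together contribute $\lambda_\theta(v)-a_v$ to $\exc(R)$. Since $(v,j)\in R$ exactly when $t_{v,j}<\theta(v)$, the edge arcs contribute $-\cro(\theta)$. The arcs at a hub contribute at most $2$, and a positive amount only if $h_K\in R$ and $u_K\notin R$. In that case the normalization ensures that all entry arcs of $K$ leave $R$, so $K$ is counted by $\ev(\theta)$. Therefore
\[
0<\exc(R)\le\sum_v\lambda_\theta(v)-k-\cro(\theta)+2\,\ev(\theta),
\]
and $\theta$ is an obstruction.
\end{proof}

\subsection{Averaging}

Let $x$ be a settled live circulation in $N$. An even component $K$ is \emph{tight} if $x(K)=2$. Its entry arcs carry even amounts, so one of them carries $2$ and the others carry $0$. Take the head of that arc as the pivot $u_K$. Let $U(x)$ be the set of pivots of the tight components.

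\begin{lemma}\label{lem:average}
From $x$ and a settled circulation $g$ in $N_{U(x)}$, one can compute in $O(m)$ time a live circulation $y$ in $N$ with $y(e_0)=x(e_0)/2$.
\end{lemma}

\begin{proof}
Let $K$ be tight. Every node of $K$ is reachable from $u_K$ in the orientation given by $x$. Indeed, suppose that the set $Y$ of unreachable nodes is non-empty. All edges between $Y$ and $K\setminus Y$ carry a unit out of $Y$, and there is such an edge. The entry arcs of $Y$ carry $0$ and its exit arcs carry non-negative flow, which contradicts conservation.

Since $g$ is settled, $h_K$ receives both of its units over one arc. The tail of this arc is the gap node before some $v_K\in K$. Modify $g$ by deleting the hub and adding $2$ on the entry arc of $v_K$. This changes inflow minus outflow by $+2$ at $v_K$ and by $-2$ at $u_K$. Modify $x$ by reversing a directed path from $u_K$ to $v_K$ in its orientation of $K$. This changes inflow minus outflow by $-2$ at $v_K$ and by $+2$ at $u_K$. The path is empty if $v_K=u_K$.

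Let $g'$ and $x'$ be the results of treating all tight components, with $g'=0$ on the spare arcs. Both functions respect the bounds of $N$, both are congruent to $\lo$ modulo $2$, and their imbalances cancel. Hence $y=(x'+g')/2$ is an integer circulation with $y(e_0)=x(e_0)/2$. If $K$ is tight, then $x'(K)=2$ and $g'(K)\ge2$. If $K$ is even and not tight, then $x'(K)\ge4$ and $g'(K)\ge0$. So $y$ is live. One graph search per tight component suffices.
\end{proof}

\subsection{Rounding}

Pushing along arbitrary cycles of unsettled arcs would settle $y$, but could remove the whole load of a component. The next lemma avoids this.

\begin{lemma}\label{lem:round}
From a live circulation $y$ in $N$, one can compute in $O(m)$ time a settled live circulation $x$ with $x(e_0)\le y(e_0)$.
\end{lemma}

\begin{proof}
We modify $y$ in place. Call an even component $K$ \emph{safe} if
\begin{enumerate}
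\item[(S1)] one of its entry or exit arcs carries at least $2$, or
\item[(S2)] for some $\emptyset\ne Y\subsetneq K$, every edge between $Y$ and $K\setminus Y$ carries a unit out of $Y$.
\end{enumerate}
A safe component has load at least $2$. In case~(S2) this holds because at least two units leave $Y$ along edges, and they must arrive over the entry arcs of $Y$. Both properties survive when unsettled arcs change by $\pm1$.

Call the other even components \emph{fragile}. In a fragile component all entry and exit arcs carry $0$ or $1$. As $y$ is live, it has at least two unsettled entry arcs and at least two unsettled exit arcs. A unit can be pushed from $u$ to $v$ along an edge unless that edge already carries a unit from $u$ to $v$. The failure of~(S2) says that the digraph of these possible pushes is strongly connected. So a unit can be pushed from any node of a fragile component to any other along its edges. A strong connectivity test classifies all components in $O(m)$ time.

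Let $H$ be the undirected multigraph obtained from $N$ by contracting each fragile component to a \emph{fragile node} and discarding its edge arcs. The other nodes of $H$ are \emph{ordinary}. Gap nodes are ordinary, so every arc of $H$ has an ordinary end. We maintain a simple path $P$ of unsettled arcs in $H$ that starts at an ordinary node. At each inner fragile node, the two arcs of $P$ will have the same kind, both entry or both exit.

\emph{Growing the path.} If $e_0$ is unsettled at the outset, start $P$ at $r^-$ with the arc $e_0$. Otherwise, and whenever $P$ has no arcs later, start it with any unsettled arc of $H$ at an ordinary end. At the last node of $P$, choose an unsettled arc other than the last arc of $P$. If the node is ordinary, such an arc exists by~$(*)$. If it is fragile, choose an arc of the same kind as the last one. Append the arc and continue until the chosen arc returns to a node $w$ of $P$, closing a cycle $C$.

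\emph{Cancelling the cycle.} We push one unit around $C$. At each fragile node of $C$ other than $w$, the two arcs of $C$ have the same kind. One of them is therefore raised from $1$ to $2$, whichever direction we choose. If $w$ is fragile, choose the direction so that one of the two arcs at $w$ is raised as well. If $e_0\in C$, choose the direction that lowers $e_0$. These two cases exclude each other: $e_0$ is the first arc of $P$ for as long as it is unsettled, so $e_0\in C$ implies $w=r^-$. In the remaining case take either direction.

In each fragile component on $C$, restore conservation by pushing a unit along its edges, from the node where $C$ arrives to the node where it leaves. The component now satisfies~(S1). Expand it in $H$ into ordinary nodes and restore its edge arcs, some of which may now be unsettled. Finally cut $P$ back to $w$. If $w$ was fragile, $P$ now ends at the occurrence node met by its last arc. The fragile components outside $C$ are untouched, and on safe components only unsettled arcs have changed. Hence $y$ is a live circulation and $P$ has the required form.

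\emph{Termination and time.} The process stops when $H$ has no unsettled arc. Then no fragile component remains, so $y$ is settled and all even components are safe. The flow on $e_0$ was never raised. Each fragile component is searched and expanded once, in time linear in its size. An arc leaves $P$ only when it becomes settled, and a settled arc of $H$ never changes again. With doubly linked lists of the unsettled arcs of $H$, kept globally and by node and kind, each extension of $P$ takes constant time. The total is $O(m)$.
\end{proof}

\subsection{Correctness and infeasibility certificates}

Algorithm~\ref{alg:main} combines the three steps. If a call of Lemma~\ref{lem:relax} produces an obstruction, the algorithm stops and returns it, translated by Lemma~\ref{lem:reduce}. Instances without edges are decided in line~1.

\begin{algorithm}[ht]
\caption{Halving algorithm for \FIX{} and \FREE{}}\label{alg:main}
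\begin{algorithmic}[1]
\State In \FIX{}, reject if~\eqref{eq:checks} fails. Reduce the instance and build $N$.
\State Compute a settled circulation $g$ in $N_\emptyset$ (Lemma~\ref{lem:relax}).
\State Obtain $y$ from $g$ by sending, for each $v$, one unit around the cycle through $e_0$ and the timeline of $v$.
\State Round $y$ to $x$ (Lemma~\ref{lem:round}).
\While{$x(e_0)>0$}
\State Compute a settled circulation $g$ in $N_{U(x)}$ (Lemma~\ref{lem:relax}).
\State Average $x$ and $g$ to obtain $y$ (Lemma~\ref{lem:average}).
\State Round $y$ to obtain the new $x$ (Lemma~\ref{lem:round}).
\EndWhile
\State \Return the walks given by Lemmas~\ref{lem:solution} and~\ref{lem:reduce}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg:main} stops after at most $\floor{\log_2n}$ iterations of its loop. It returns a solution if one exists, and otherwise a failed counting check or an obstruction.
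\end{theorem}

\begin{proof}
Every component has at least two vertices, so the circulation $y$ of line~3 is live. It has $y(e_0)\le n$. By Lemmas~\ref{lem:average} and~\ref{lem:round}, after $i$ iterations $x$ is settled and live, and $x(e_0)\le n/2^i$. For $i=\floor{\log_2n}$ this bound is less than $2$. Since $x(e_0)$ is even, it is then $0$. The output of line~10 is a solution by Lemmas~\ref{lem:solution} and~\ref{lem:reduce}. Any earlier output proves infeasibility, by the necessity of~\eqref{eq:checks} or by Lemma~\ref{lem:necessary}.
\end{proof}

\begin{corollary}\label{cor:hall}
An instance of \FREE{}, or an instance of \FIX{} that satisfies~\eqref{eq:checks}, is feasible if and only if~\eqref{eq:hall} holds for every threshold map.
\end{corollary}

\subsection{Complexity}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} uses at most $\floor{\log_2n}+1$ maximum flows, each in a network with $O(m)$ nodes and arcs and integer capacities $O(m)$, and $O(n+m\log(m+1))$ further operations. Consequently \FIX{} and \FREE{} can be solved deterministically in time
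\[
O(n)+m^{1+o(1)},
\]
including the construction of the walks or of the certificate.
\end{theorem}

\begin{proof}
There is one flow in line~2 and one per iteration. Lines~1 and~10 take $O(n+m\log(m+1))$ time, including sorting. Apart from the flows, lines~2--4 and each iteration take $O(m)$ time. The reduced instance has at most $2m$ vertices, so there are $O(\log(m+1))$ iterations. The last claim follows by computing each flow in deterministic time $m^{1+o(1)}$~\cite{brand}.
\end{proof}

The flow routine is a black box. A near-linear one, as announced in the recent preprint~\cite{nearlinear}, makes the whole algorithm near-linear. Conversely, a linear-time algorithm for \FIX{} would give one for bipartite perfect matching.

\begin{proposition}\label{prop:matching}
Bipartite perfect matching reduces in linear time to \FIX{} with one time label.
\end{proposition}

\begin{proof}
Let the graph have sides $A$ and $B$ and no isolated vertex. Give all edges the same label. Put $a_v=\deg(v)$ everywhere, $z_v=2\deg(v)-2$ on $A$, and $z_v=2$ on $B$. Every vertex holds a walk initially. By Theorem~\ref{thm:char}, solutions correspond to the orientations with out-degree one on $A$ and in-degree one on $B$. This says that the edges directed from $A$ to $B$ form a perfect matching.
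\end{proof}

One might hope to manage with a single flow, by replacing each even component with a network that describes it exactly. We show that such a network need not exist, whatever its size.

A \emph{state} of an even component $K$ is a pair $(\alpha,\beta)\in\N^K\times\N^K$ with $\alpha\ne0$ such that some orientation of $K$ has $\inn-\out=2(\beta-\alpha)$. It counts the pairs of walks before and after $K$. Up to sign, the states form the set $\Gamma'_K$ of~\cite{qt}. A \emph{gadget} is a network with real or infinite bounds, two terminals $v_{\inn},v_{\out}$ for each $v\in K$, and fixed supplies at its other nodes. A feasible real flow has \emph{boundary} $(\alpha,\beta)$ if its net outflow at $v_{\inn}$ is $\alpha_v$ and its net inflow at $v_{\out}$ is $\beta_v$.

\begin{proposition}\label{prop:gadget}
Let $K$ be a cycle of length six. If every state of $K$ is a boundary of a gadget, then some boundary of that gadget lies outside the convex hull of the states.
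\end{proposition}

\begin{proof}
Suppose not, and let the cycle be $u_1w_1u_2w_2u_3w_3$. Every state, and hence every boundary, satisfies $\sum_v\alpha_v\ge1$ and $\sum_{v\in X}(\alpha_v-\beta_v)\le1$ for each set $X$ of consecutive vertices. We consider only boundaries supported on the coordinates $\alpha_i:=\alpha_{u_i}$ and $\beta_i:=\beta_{w_i}$, and we name the corresponding terminals after them. With indices modulo $3$, such boundaries satisfy
\[
(\mathrm I_0)\quad\alpha_1+\alpha_2+\alpha_3\ge1,\qquad\qquad(\mathrm I_i)\quad\alpha_i+\alpha_{i+1}-\beta_i\le1\quad(i=1,2,3).
\]
Orient the cycle consistently with $w_i\to u_i$. Reversing the edges $u_iw_i$ for a non-empty set of indices realizes the state with $\alpha_i=\beta_i=1$ for exactly those indices. Let $f$ and $f'$ be feasible flows for the index sets $\{1\}$ and $\{2,3\}$.

Decompose $f'-f$ into weighted paths and cycles that agree in sign with $f'-f$ on every arc. Adding any of them to $f$, or subtracting any of them from $f'$, gives a feasible flow. The paths lead from $\{\alpha_2,\alpha_3,\beta_1\}$ to $\{\alpha_1,\beta_2,\beta_3\}$, with total weight one at each of these terminals.

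Adding a path from $\beta_1$ to $\alpha_1$ to $f$ would violate $(\mathrm I_0)$. Adding a path from $\alpha_3$ to $\beta_2$ to $f$ would violate $(\mathrm I_3)$. Subtracting a path from $\beta_1$ to $\beta_2$ from $f'$ would violate $(\mathrm I_2)$. Hence all paths from $\beta_1$ end at $\beta_3$, and all paths to $\beta_2$ start at $\alpha_2$. Adding these two families to $f$ gives $\alpha_1=\alpha_2=1$ and $\beta_1=0$, contrary to $(\mathrm I_1)$.
\end{proof}

\section{A dichotomy for strict walks}\label{sec:strict}

A \emph{degree profile} is a sequence $(\Delta_1,\dots,\Delta_T)$ with entries in $\{1,2,\dots\}\cup\{\infty\}$. An instance has this profile if its labels lie in $\{1,\dots,T\}$ and each $E_t$ has maximum degree at most $\Delta_t$. We classify both strict problems for every profile.

\subsection{Realizable orientations}

\begin{lemma}[{\cite[Lemma~15]{qt}}]\label{lem:strict}
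An orientation comes from a solution of \SFREE{} if and only if $\out_t(v)\le c_t(v)$ for all $v$ and $t$. For \SFIX{} one also needs $c_{+\infty}=z$.
\end{lemma}

We call such an orientation \emph{valid}. The walks are obtained by giving the edges that leave $v$ at time $t$ to any distinct walks present at $v$. We may always prefer walks that have not yet moved. So if every vertex $v$ has at least $a_v$ outgoing edges, all walks can be made non-empty.

\begin{lemma}\label{lem:easy}
\SFREE{} is solved by one maximum flow if every vertex has degree one at each of its labels except possibly its first. The same holds for \SFIX{} with exceptions at both the first and the last label of each vertex.
\end{lemma}

\begin{proof}
Check~\eqref{eq:checks} in \SFIX{}, delete the isolated vertices, and build $N_\emptyset$ with the original $a$ and $z$. Let $d_{v,j}$ be the degree of $v$ at time $t=t_{v,j}$. Since $c_{t+1}(v)=c_t(v)+d_{v,j}-2\,\out_t(v)$, the inequality of Lemma~\ref{lem:strict} is equivalent to
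\[
c_t(v)+c_{t+1}(v)\ge d_{v,j}.
\]
Valid orientations have non-negative counters. For $d_{v,j}=1$ non-negativity already implies the inequality, because the two counters differ by one. For $j=1$ the inequality is the lower bound $d_{v,1}-a_v$ on the exit arc of $(v,1)$. For $j=q_v$ in \SFIX{} it is the lower bound $d_{v,q_v}-z_v$ on the entry arc of $(v,q_v)$. Impose these bounds where they exceed the existing ones. Their parities agree with those of the existing bounds, so~$(*)$ still holds. The settled circulations now correspond to the valid orientations. One maximum flow finds one if it exists, as in the first paragraph of the proof of Lemma~\ref{lem:relax}.
\end{proof}

\subsection{The reductions}

A \emph{port} is a half-edge at a vertex with a prescribed label. A \emph{link} between two ports is a path with new inner vertices whose first and last edges complete those ports. In both reductions the underlying graph is simple, $E_2$ is a disjoint union of paths with at most two edges, and the other snapshots are matchings.

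\begin{lemma}\label{lem:fix}
\SFIX{} is NP-hard for the profile $(1,2,1)$, even if $a_v=z_v=1$ for all $v$, and whether or not empty walks are allowed.
\end{lemma}

\begin{proof}
Put $a_v=z_v=1$ at every vertex below. In a valid orientation each vertex then has as many incoming as outgoing edges. There will be no isolated vertices, so forbidding empty walks does not affect feasibility.

\emph{Links.} A link between ports with labels $s$ and $t$ has three edges, with labels $s,s',t$, where $s'\in\{1,2,3\}\setminus\{s,t\}$. The conditions at its inner vertices hold exactly when the link is a directed path, in either direction.

\emph{Junctions.} A \emph{junction} is a vertex with an \emph{early} port of label $1$, two \emph{middle} ports of label $2$ and a \emph{late} port of label $3$. Its conditions are equivalent to the following.
\begin{itemize}
\item[(J)] Exactly two ports are incoming, and if the late port is incoming, so is the early port.
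\end{itemize}
Indeed, the final counter is $1$ exactly when two ports are incoming, and then the inequalities at times $1$ and $3$ hold. If the early port is incoming, then $c_2=2$ and the inequality at time $2$ holds too. Otherwise $c_2=0$. The inequality then says that both middle ports are incoming, that is, the late port is outgoing.

\emph{Gates.} A \emph{gate} consists of two junctions $v,w$ and two links that join the middle ports of $v$ to those of $w$. It has two \emph{channels}. One consists of the early port of $v$ and the late port of $w$, and the other of the early port of $w$ and the late port of $v$. A channel is \emph{forward} if its early port is incoming and its late port outgoing, and \emph{backward} if both directions are reversed.

If both links lead from $v$ to $w$, then (J) holds at $v$ and $w$ exactly when the first channel is forward and the second backward. The case of two links from $w$ to $v$ is symmetric. If the links have opposite directions, then (J) holds exactly when both channels are forward. So a gate requires precisely that each channel is forward or backward and that at least one is forward.

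\emph{Wires.} A \emph{wire} leads from one port to another through a sequence of channels, joined by links. In a valid orientation all its links are directed the same way along it. Call the wire \emph{true} if this is from its beginning to its end. Let $\psi$ be a formula with two literals per clause whose variables are wires. Create a gate for each clause and assign one channel to each literal. Route each wire through the channels of its literals, entering at the early port for a positive literal and at the late port for a negative one. A channel is then forward exactly when its literal is true. Hence the gates and links admit exactly those directions of the wires that satisfy $\psi$.

\emph{The instance.} We reduce from positive one-in-three satisfiability, which is NP-complete~\cite{schaefer}: given triples of variables, decide whether some assignment makes exactly one variable of each triple true. For each triple $C$ create junctions $C^-$ and $C^+$ and four wires from $C^-$ to $C^+$. A \emph{control wire} joins the late port of $C^-$ to the early port of $C^+$. The other three wires pair up the remaining ports and represent the variables of $C$. Let $\psi$ contain $\omega\vee\omega$ for each control wire $\omega$. For the wires $\omega_1,\dots,\omega_d$ of each variable, let it contain $\lnot\omega_i\vee\omega_{i+1}$ for all $i$ modulo $d$.

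The formula $\psi$ says that all control wires are true and that the wires of each variable agree. When the control wire of $C$ is true, the implication in~(J) holds at both $C^-$ and $C^+$. At either junction, (J) then says that exactly one of the other three wires is true. So a valid orientation exists if and only if the required assignment does. The construction has linear size.
\end{proof}

\begin{lemma}\label{lem:free}
\SFREE{} is NP-hard for the profile $(1,2)$, whether or not empty walks are allowed.
\end{lemma}

\begin{proof}
Satisfiability is NP-complete when each clause has exactly three literals and each literal occurs exactly twice~\cite{berman}. Given such a formula, create the following vertices.
\begin{itemize}
\item Each literal $\ell$ has a vertex with $a_\ell=1$ and two ports of label $2$. Opposite literals are joined by an edge of label $1$.
\item Each clause $C$ has a vertex with $a_C=2$ and three ports, of labels $1,2,2$.
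\item Each occurrence of a literal $\ell$ in a clause $C$ has a \emph{buffer} with start count $0$ and two ports of label $2$. An edge of label $1$ joins it to a new leaf with start count $1$.
\end{itemize}
Link the two ports of the buffer to a port of $\ell$ and a port of $C$, using each port once. The links have labels $2,1,2$ or $2,1,2,1$, and their inner vertices have start count $1$.

By Lemma~\ref{lem:strict}, an orientation is valid exactly when the following conditions hold. Each inner vertex of a link has at most one outgoing edge. Each buffer has its leaf edge incoming and at most one outgoing port. A literal has an outgoing port only if its edge of label $1$ is incoming. Each clause has an incoming port.

Given a valid orientation, declare a literal true if its edge of label $1$ is incoming. Follow an incoming port of a clause backwards through the two links. Each vertex on the way already has an outgoing edge towards the clause, so its other edge on this path is incoming. We reach a literal with an outgoing port, and this literal is true.

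Conversely, take a satisfying assignment and select one true literal in each clause. Direct the edge between opposite literals towards the true one, and the leaf edges towards the buffers. For an occurrence of $\ell$ in $C$, direct both links from $\ell$ to $C$ if it is selected, from $C$ to $\ell$ if $\ell$ is false, and towards the buffer otherwise. This orientation is valid. Every vertex $v$ has at least $a_v$ outgoing edges, so the walks can be chosen non-empty.
\end{proof}

\begin{theorem}\label{thm:strict}
Fix a degree profile $(\Delta_1,\dots,\Delta_T)$.
\begin{enumerate}
\item[(a)] \SFIX{} is solved by one maximum flow if $\Delta_t=1$ for all $1<t<T$. Otherwise it is NP-complete.
\item[(b)] \SFREE{} is solved by one maximum flow if $\Delta_t=1$ for all $1<t\le T$. Otherwise it is NP-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The positive statements follow from Lemma~\ref{lem:easy}, and membership in NP follows from Lemma~\ref{lem:strict}. Suppose that $\Delta_t\ge2$ for some $t$ in the stated range. Add $t-2$ to all labels in the instances of Lemma~\ref{lem:fix} for~(a) and of Lemma~\ref{lem:free} for~(b). The resulting instances have the given profile.
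\end{proof}

\section{Conclusion}

Exact edge cover by non-strict walks with prescribed terminals can be solved with logarithmically many maximum flows, and so in almost-linear time. Its feasible instances are described by the threshold inequalities~\eqref{eq:hall}. For strict walks, hardness begins at snapshot degree two, with three labels for prescribed ends and two for free ends. We do not know whether a constant number of linear-size maximum flows suffices for non-strict walks. Proposition~\ref{prop:gadget} rules out an exact gadget for each component, but leaves room for other reductions.

\end{document}
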